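# Lattice points of the X-ray polytope and X-rays of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which lattice points of the X-ray polytope of $k\times k$ doubly stochastic matrices are X-rays of permutation matrices. In general this question is NP-complete. We prove a rounding theorem for large $k$: if the large entries of a doubly stochastic matrix form a graph without sparse cuts, and its anti-diagonal sums are bounded integers that vanish near the two corners, then some permutation matrix has exactly the same sums. It follows that such an integer vector is the X-ray of a permutation if it satisfies the potential inequalities of the polytope with uniform slack and has a positive proportion of odd sums. A version for involutions proves Nordh's conjecture on Skolem sets for all large sets that satisfy his density conditions with a factor $1-\varepsilon$. We also show that the permutations of $k$ points have $(27/4)^{k-o(k)}$ distinct X-rays.

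## 1. Introduction

Add two permutations of $[k]=\{0,\dots,k-1\}$ entry by entry. Which multisets of sums can occur? For $k=6$ the multiset $3,3,3,7,7,7$ has the right total but does not occur. Every cell $(i,j)$ with $i+j\in\{3,7\}$ lies in row 2, row 3, column 2 or column 3, and these four lines of a permutation matrix hold at most four ones. This obstruction is linear, so it applies to doubly stochastic matrices too. We show that, for a large class of multisets, avoiding all linear obstructions with room to spare is enough.

The *X-ray* of a $k\times k$ matrix $Z$ is the vector with entries $x(t)=\sum_{i+j=t}Z_{ij}$, $0\le t\le 2k-2$. The X-rays of doubly stochastic matrices form a polytope $\widehat P(k)$. For a *potential* $u:[k]\to\mathbb R$ put
$$v(t)=\min_{i+j=t}\bigl(u(i)+u(j)\bigr),\qquad s_x(u)=2\sum_iu(i)-\sum_tv(t)x(t).$$
Li, Liu and Yao [LLY] showed that $x\ge0$ lies in $\widehat P(k)$ if and only if the *slack* $s_x(u)$ is nonnegative for every $u$. Chaudhary and Khandelwal [CK] gave a criterion for such an inequality to define a facet.

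The polytope is a relaxation of the problem for permutations. That problem was studied in [BMPS, BF, DS] and is NP-complete [YHL, BDGV]. Modulo $k$ it is solved by a theorem of Hall [H]: the total of the sums is the only obstruction. Our subject is the step from the polytope back to permutations over the integers.

### 1.1. Combinatorial motivation

A set of positive integers $a_1<\dots<a_n$ is a *Skolem set* if $2n$ consecutive integers can be split into pairs with these differences. Nordh [N1, N2] conjectured that this happens exactly when the number of even $a_i$ is even and
$$a_{n-r+1}+\dots+a_n\le r(2n-r)\qquad(1\le r\le n).\tag{1.1}$$
The conjecture is known for structured families, such as intervals [Sk, Si]. The case of equality at $r=n$ is equivalent to the conjecture of Bebeacua, Mansour, Postnikov and Severini on binary X-rays [BMPS, N2].

Brualdi and Fritscher [BF] proposed that the multisets of sums of two permutations are exactly the score sequences of double round-robin tournaments. The example above refutes this [N1, DS], which leaves the question of how many X-rays there are.

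### 1.2. Main results

Call $x$ *$\varepsilon$-bounded* if its entries are integers in $[0,1/\varepsilon]$ and $x(t)=0$ on every anti-diagonal with fewer than $\varepsilon k$ cells. A graph is *$\varepsilon$-connected* if every vertex set $S$ sends at least $\varepsilon|S||S^c|$ edges to its complement. A matrix $Z$ is $\varepsilon$-connected if this holds for the bipartite graph that joins row $i$ to column $j$ when $Z_{ij}\ge\varepsilon/k$. Below, $\varepsilon$ is fixed and $k$ and $n$ are large.

- *Rounding* (Corollary 2.3). If the X-ray of an $\varepsilon$-connected doubly stochastic matrix is $\varepsilon$-bounded, it is the X-ray of a permutation matrix.
- *Lattice points away from the facets* (Theorem 5.1). Let $\|u\|$ be the minimum of $\sum_i(u(i)-\ell(i))$ over affine functions $\ell\le u$. An $\varepsilon$-bounded vector with $s_x(u)\ge\varepsilon\|u\|$ for all $u$, and with mass at least $\varepsilon k$ on odd anti-diagonals, is the X-ray of a permutation matrix.
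- *Skolem sets* (Theorem 6.1). Nordh's conjecture holds for every set that satisfies (1.1) with the right side multiplied by $1-\varepsilon$. Parity remains the only obstruction after any small linear number of differences and positions is deleted.
- *Enumeration* (Theorem 7.1). The $k\times k$ permutation matrices have $(27/4)^{k-o(k)}$ distinct X-rays. So the Brualdi–Fritscher conjecture predicts the correct exponential growth rate.

We do not settle Nordh's conjecture or the binary X-ray conjecture in full. The method needs slack, and it does not reach the nearly tight cases.

### 1.3. Methods

We look for a perfect matching in a 3-uniform hypergraph, using a fractional matching, a nibble and absorption [RRS]. The closest earlier results are for finite groups: the random Hall–Paige theorem of Müyesser and Pokrovskiy [MP], and its dense version by Lu, Wang and Zhang [LWZ]. We follow them in absorbing sets of total charge zero. In cyclic groups the latter theorem needs sets of density above $2/3$. Our rows and columns have density $1/2$ in $\mathbb Z_{2k}$, where the inequalities of $\widehat P(k)$ are real obstructions. The use of one absorber for all admissible subsets of a random reserve follows Delcourt and Postle [DP].

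Two ingredients use the fact that a cell can slide along its anti-diagonal. First, sliding defines a nearly Eulerian digraph. This turns undirected connectivity into a stability inequality for fractional matchings. Second, a walk and a slid copy of it form a switch, and switches absorb any bounded set of charge zero. To absorb large sets we add up their charges with a circuit of half-adders and comparators whose gates are bounded absorbers. Sorting networks also appear in the absorption arguments of [MP].

### 1.4. Notation

We assume $0<\varepsilon\le1/2$ and write $a^\pm=\max(\pm a,0)$. Constants may depend on $\varepsilon$.

| Symbol | Meaning |
|---|---|
| $m(d)$ | prescribed sum on the diagonal $j-i=d$ |
| $H$, $H^\circ$ | permutation and pairing hypergraphs |
| $\operatorname{ch}(S)$ | charge of a vertex set |
| $e+t$ | translate of an edge |
| $f(e)$, $N(f)$ | $\sum_{z\in e}f(z)$ and $\sum_ef(e)^-$ |

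### 1.5. Organization

Section 2 states the matching theorem behind all the results, and Sections 3 and 4 prove it. Sections 5, 6 and 7 treat lattice points, Skolem sets and enumeration. Section 8 lists open problems.

## 2. The hypergraphs and charges

Reversing the columns turns anti-diagonals into diagonals, with $m(d)=x(k-1-d)$. We use diagonals in Sections 2–4.

**Definition 2.1.** An *$(\varepsilon,\delta)$-instance* consists of integers $0\le m(d)\le1/\varepsilon$ and a nonnegative $\varepsilon$-connected $k\times k$ matrix $Z$ such that:

1. $m(d)=0$ for $|d|>(1-\varepsilon)k$, $\sum_dm(d)=k$ and $\sum_dd\,m(d)=0$;
2. all row and column sums of $Z$ are at most $1$, and $\sum_{j-i=d}Z_{ij}\le m(d)$ for all $d$;
3. $\sum_{i,j}Z_{ij}\ge(1-\delta)k$.

The instance is *symmetric* if $m(d)=m(-d)$ and $m(0)=0$. We write $G$ for the bipartite graph of the entries $Z_{ij}\ge\varepsilon/k$. Its degrees are at least $\varepsilon k$.

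The *permutation hypergraph* $H$ has two kinds of vertices. The *points* are the $k$ rows and the $k$ columns, which form its two *sides*. The *colors* are $m(d)$ vertices of *value* $d$, for each $d$. An edge consists of a row $i$, a column $j$ and a color of value $j-i$.

A symmetric instance also has a *pairing hypergraph* $H^\circ$. Its points are the elements of $[k]$, on a single side, and it has $m(d)$ colors of each value $d>0$. An edge consists of two points $i,j$ and a color of value $|j-i|$.

In both hypergraphs, $e+t$ is the edge obtained from $e$ by adding $t$ to both points and keeping the color. It exists if the new points lie in $[k]$.

Each vertex has a *charge*. In $H$ the charges lie in $\mathbb Z^3$:
$$\text{row }i:\ (1,0,-i),\qquad\text{column }j:\ (0,1,j),\qquad\text{color of value }d:\ (-1,-1,-d).$$
In $H^\circ$ they lie in $\mathbb Z\times\mathbb Z_2$: a point $i$ has charge $(1,i)$, and a color of value $d$ has charge $(-2,d)$.

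The charge $\operatorname{ch}(S)$ of a set is the sum over its vertices. A set is *balanced* if its charge is zero, and *matchable* if it is a disjoint union of edges. Edges are balanced, so matchable sets are balanced.

**Theorem 2.2 (Matching theorem).** *For every $\varepsilon$ there are $\delta>0$ and $k_0$ such that the following holds for every $(\varepsilon,\delta)$-instance with $k\ge k_0$. In $H$, and in $H^\circ$ if the instance is symmetric, every balanced set that omits at most $\delta k$ vertices is matchable.*

The whole vertex set of $H$ is balanced by condition 1. A perfect matching of $H$ is a permutation with diagonal sums $m$. This gives:

**Corollary 2.3 (Rounding).** *For $k\ge k_0(\varepsilon)$, an $\varepsilon$-bounded X-ray of an $\varepsilon$-connected doubly stochastic matrix is the X-ray of a permutation matrix.*

Call a point *deep* if it has distance at least $\varepsilon k/8$ from both ends of $[k]$. For large $k$ both hypergraphs have the following properties.

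- **(H1)** Every vertex lies in at least $\varepsilon k$ edges, and two vertices lie in at most $1/\varepsilon$ common edges.
- **(H2)** If $|U|\le\varepsilon^2k/4$, every vertex lies in an edge whose other vertices avoid $U$ and whose other points are deep.

Indeed, every vertex lies in at least $\varepsilon k$ edges with distinct pairs of points. The depth condition excludes at most $\varepsilon k/4+2$ of them, and $U$ excludes at most $|U|/\varepsilon$.

## 3. Stability of fractional matchings

Let $V$ be the vertex set of $H$ or $H^\circ$. An *invariant* is a function $z\mapsto\lambda(\operatorname{ch}(z))$, where $\lambda$ is a homomorphism to $\mathbb R$. For $f:V\to\mathbb R$, let $\operatorname{dist}(f)$ be the $\ell^1$-distance from $f$ to the invariants, and put
$$f(e)=\sum_{z\in e}f(z),\qquad N(f)=\sum_ef(e)^-.$$
Subtracting an invariant changes neither the numbers $f(e)$ nor $\sum_Vf$.

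**Proposition 3.1 (Stability).** *There are $c,C,\beta>0$ such that, if $\delta\le\beta$ and $k$ is large, every $f:V\to\mathbb R$ satisfies*
$$c\operatorname{dist}(f)\le\sum_{z\in V}f(z)+\frac Ck\,N(f).$$

*Proof.* We first treat $H$. Put $\alpha=\varepsilon^4/2000$, $\tau=\lfloor\alpha k\rfloor$ and $\sigma=\lfloor\beta k\rfloor$, where $\beta\le\alpha$ is chosen at the end. The implied constants below do not depend on $\beta$. Subtract from $f$ an invariant that minimizes $\sum_{\text{points}}|f|$.

*Step 1: smoothing.* Give each edge on the cell $(i,j)$ the weight $\omega_0(e)=Z_{ij}/m(j-i)$, and put
$$\omega(e)=\frac1{2\sigma+1}\sum_{|s|\le\sigma}\omega_0(e-s),$$
omitting translates that do not exist. Then $\omega(e)\le1/(2\sigma+1)$. The weight at each vertex $z$ is $1-b(z)$ for some $b(z)\ge0$. The total weight is at least $(1-\delta)k-2\sigma\ge(1-3\beta)k$, so $\sum_zb(z)\le9\beta k$. Define
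$$\Delta=\sum_e\omega(e)|f(e)|+\sum_zb(z)|f(z)|+\frac{N(f)}k.$$

For an edge $e=\{z,z',z''\}$ we have $f(z)^-\le f(e)^-+|f(z')|+|f(z'')|$. Averaging over the edges at $z$ and using (H1) gives
$$f(z)^-\le\frac1{\varepsilon k}\Bigl(\sum_{e\ni z}f(e)^-+\frac{\|f\|_1}\varepsilon\Bigr).$$
Also $\sum_Vf=\sum_e\omega(e)f(e)+\sum_zb(z)f(z)$. Writing $|a|=a+2a^-$, we obtain
$$\Delta\le\sum_Vf+O\Bigl(\frac{N(f)}{\beta k}\Bigr)+O(\beta)\|f\|_1.\tag{3.1}$$
We will show that $\|f\|_1=O(\Delta)$. With (3.1) and a small $\beta$, this proves the proposition for $H$.

*Step 2: an expanding digraph.* Fix $1\le t\le\tau$. The *nodes* are the rows and columns with index less than $k-t$. An edge $e$ on the cell $(i,j)$ gives up to two arcs, each of weight $\omega(e)$:

- from row $i$ to column $j$, if $e+t$ exists;
- from column $j-t$ to row $i-t$, if $e-t$ exists.

We claim that the arcs leaving any set $S$ of nodes have total weight at least $\alpha\min(|S|,|S^c|)$.

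Let $G_s$ be the translate of $G$ by $s$. For $|s|\le\sigma$, each edge of $G_s$ inside the matrix contributes at least $\varepsilon/(k(2\sigma+1))$ to the $\omega$-weight of its cell.

Suppose $|S|<\varepsilon k/4$. Every point is a vertex of $G_s$ for at least half of the values of $s$, and then has at least $\varepsilon k$ neighbors there. Consider the point whose edges give the arcs out of a given node. At most $\sigma+t$ of its neighbors give no such arc, and fewer than $\varepsilon k/4$ give an arc into $S$. So every node sends weight at least $\varepsilon^2/4\ge\alpha$ to $S^c$. If $|S^c|<\varepsilon k/4$, the same argument applies to the arcs into each node of $S^c$.

Now let both sides have at least $\varepsilon k/4$ nodes. Each side contains at least $\varepsilon k/8$ vertices of $G_s$, and at most $2(\sigma+t)$ vertices of $G_s$ are not nodes. So at least $(\varepsilon^3/64-4\alpha)k^2$ edges of $G_s$ join $S$ to $S^c$. Hence the arcs between $S$ and $S^c$, in both directions together, weigh at least $(\varepsilon^4/64-4\alpha)k$.

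Every node has in-weight and out-weight at most $1$. There are $2(k-t)$ nodes, and all arcs together weigh at least $2k-6\beta k-4t$. So the weights leaving and entering $S$ differ by at most $8\alpha k$. The leaving weight is therefore at least $(\varepsilon^4/64-12\alpha)k/2\ge\alpha k$. This proves the claim.

*Step 3: differences are nearly constant.* Put $F=f$ on columns and $F=-f$ on rows. Give a node with index $i$ the value $D_t=F(i+t)-F(i)$, computed on its side. Along an arc that comes from $e$, the value increases by $f(e\pm t)-f(e)$. So it drops by at most $|f(e)|+f(e\pm t)^-$.

Let $\mu_t$ be a median of $D_t$, and let $Y_t=\sum_{\text{nodes}}|D_t-\mu_t|$. Apply Step 2 to the sets $\{D_t>y\}$ and integrate over $y\in\mathbb R$. This gives
$$\alpha Y_t\le\sum_e\omega(e)\bigl(2|f(e)|+f(e+t)^-+f(e-t)^-\bigr).$$
The translates of an edge share a color, so their weights add up to at most $1$. Hence
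$$\sum_{t=1}^\tau Y_t\le\alpha^{-1}\bigl(2\tau\Delta+N(f)\bigr)=O(k\Delta).\tag{3.2}$$

*Step 4: conclusion for $H$.* By (3.2) there is $T\in[\tau/2,\tau]$ with $Y_T=O(\Delta)$. On either side put $\bar F(i)=T^{-1}\sum_{t=1}^TF(i+t)$ for $0\le i<k-T$. By (3.2), $\bar F-F$ is within $O(\Delta)$ of a constant in $\ell^1$. Since
$$\bar F(i+1)-\bar F(i)=\frac{F(i+1+T)-F(i+1)}T,$$
we also have $|\bar F(i)-\bar F(0)-i\mu_T/T|\le Y_T/T$. So on $0\le i<k-T$ the function $F$ is within $O(\Delta)$ in $\ell^1$ of an affine function of slope $\mu_T/T$. The bound on $Y_T$ extends this to the last $T$ indices.

The slope is the same on both sides. Therefore $f$ is within $O(\Delta)$ of an invariant on the points, and our normalization gives $\sum_{\text{points}}|f|=O(\Delta)$. For a color $z$, write $|f(z)|=b(z)|f(z)|+\sum_{e\ni z}\omega(e)|f(z)|$. In each term of the sum, bound $|f(z)|$ by $|f(e)|$ plus the absolute values at the two points of $e$. This gives
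$$\sum_{\text{colors}}|f|\le\Delta+\sum_{\text{points}}|f|.$$
So $\|f\|_1=O(\Delta)$.

*Step 5: the pairing hypergraph.* Given $f$ on $H^\circ$, define $f'$ on $H$. Copy the value at each point to its row and its column, and copy the value at each color of value $d$ to one color of value $d$ and one of value $-d$. Then $\sum f'=2\sum f$ and $N(f')=2N(f)$. Averaging an invariant of $H$ over the two copies of each vertex gives an invariant of $H^\circ$. Hence $\operatorname{dist}(f')\ge2\operatorname{dist}(f)$, and the inequality for $f'$ implies the one for $f$. ∎

**Corollary 3.2.** *There is $\gamma>0$ such that, under the hypotheses of Proposition 3.1, every balanced set $V'$ with $|V\setminus V'|\le\gamma k$ has a perfect fractional matching with all weights at most $C/k$.*

*Proof.* By the separation theorem it suffices to show that every $f:V'\to\mathbb R$ satisfies
$$\sum_{V'}f+\frac Ck\sum_{e\subseteq V'}f(e)^-\ge0.$$
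Since $V'$ is balanced, we may subtract an invariant that minimizes $\sum_{V'}|f|$. Extend the result by zero to $V$, so that $\operatorname{dist}(f)=\|f\|_1$. By (H1), the edges not contained in $V'$ contribute at most $\gamma k\|f\|_1/\varepsilon$ to $N(f)$. Proposition 3.1 gives the inequality with $\gamma=c\varepsilon/C$. ∎

## 4. Switches, absorbers and circuits

This section applies to both $H$ and $H^\circ$, and $k$ is large.

### 4.1. Switches

**Lemma 4.1 (Walks).** *There are $\ell_0$ and $c_0>0$ such that any two vertices of $G$ are joined by at least $c_0k^{\ell-1}$ walks of some length $\ell$ with $2\le\ell\le\ell_0$.*

*Proof.* Let $R_1$ be the neighborhood of a vertex $p$. Form $R_{i+1}$ by adding to $R_i$ all vertices with at least $\varepsilon^3k/8$ neighbors in $R_i$. If $|R_i^c|\le\varepsilon k/2$, then $R_{i+1}$ contains every vertex. Otherwise at least $\varepsilon^3k^2/2$ edges leave $R_i$, so at least $\varepsilon^3k/4$ vertices are added. Thus a bounded number of steps reaches every vertex.

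By induction and the pigeonhole principle, each vertex of $R_i$ is joined to $p$ by $\Omega(k^{\ell-1})$ walks of some length $1\le\ell\le i$. Apply this to the neighbors of the target vertex and add one step. ∎

**Lemma 4.2 (Switches).** *There is $\eta\in(0,\varepsilon/16]$ with the following property. Let $p,p+t$ be points of one side and $q,q+t$ points of one side, all four distinct. Let $|t|\le\eta k$ and $|U|\le\eta k$. In each case below there is a set $K$ of bounded size, disjoint from $U$ and from the four points, as stated.*

*(a) In $H^\circ$, or in $H$ with $p,q$ on opposite sides: $K\cup\{p,q\}$ and $K\cup\{p+t,q+t\}$ are matchable.*

*(b) In $H^\circ$, or in $H$ with $p,q$ on the same side: $K\cup\{p,q+t\}$ and $K\cup\{p+t,q\}$ are matchable.*

*Proof.* Take the walks $p=z_0,z_1,\dots,z_\ell=q$ of Lemma 4.1. For $H^\circ$, use walks from row $p$ to column $q$ in (a) and to row $q$ in (b), read as sequences of points. Then $\ell$ is odd in (a) and even in (b). Discard a walk if one of the following occurs.

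- An inner vertex $z_i$ is within $\eta k$ of an end of $[k]$, or $z_i$ or $z_i+t$ is in $U$ or is one of the four points.
- Two inner vertices have indices that differ by $0$ or $\pm t$.
- Some $|z_i-z_{i-1}|$ is the absolute value of the value of a color in $U$.
- Two steps have the same $|z_i-z_{i-1}|$.

Each case is a bounded union of events that confine one inner vertex to $O(\eta k+1)$ values once the others are fixed. In the last case the only equation that involves no inner vertex is $z_0=z_2$ for $\ell=2$, and it is false. So for small $\eta$ some walk remains.

Complete its steps to edges $e_1,\dots,e_\ell$, which have distinct colors outside $U$. Let $K$ consist of these colors and the points $z_i,z_i+t$ for $0<i<\ell$. The first matching uses $e_i$ for odd $i$ and $e_i+t$ for even $i$. The second makes the opposite choices. ∎

### 4.2. Bounded absorbers

**Lemma 4.3 (Absorbers).** *For every $s$ there are $\gamma_s,C_s>0$ with the following property. If $S$ is balanced, $|S|\le s$ and $|U|\le\gamma_sk$, then there is a set $K$ disjoint from $S\cup U$, with $|K|\le C_s$, such that $K$ and $K\cup S$ are matchable.*

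*Proof.* Assume $S\ne\emptyset$. Each choice below avoids $U$, $S$ and all earlier choices.

*Reduction to points.* By (H2), cover each vertex of $S$ by an edge of its own whose new points are deep. Let $S^*$ be the set of new vertices. It is balanced, and its set of points $P$ has size $r=4|S|/3\ge4$. Cover each color of $S^*$ by an edge with two new deep points, and let $Q$ be the set of these points. Then $\operatorname{ch}(P)=\operatorname{ch}(Q)$.

It suffices to find $K_0$ such that $K_0\cup P$ and $K_0\cup Q$ are matchable. Indeed, put $K=K_0\cup Q\cup S^*$. It splits into $K_0\cup P$ and the edges that cover $Q$ and the colors of $S^*$. The set $K\cup S$ splits into $K_0\cup Q$ and $S\cup S^*$.

*Chains from $P$ to $Q$.* Write $P=\{p_1,\dots,p_r\}$ and $Q=\{q_1,\dots,q_r\}$ with $p_i,q_i$ on the same side. Put $\epsilon_i=-1$ if $p_i$ is a row of $H$, and $\epsilon_i=1$ otherwise. Let $d_i=\epsilon_i(q_i-p_i)$. Equality of charges says that $\sum d_i$ is zero in $H$ and even in $H^\circ$. Define integers
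$$g_0=-\tfrac12\sum_id_i,\qquad g_i=g_0+d_1+\dots+d_i.$$
Then $g_r=-g_0$, and both are zero in $H$.

Let $L=\lceil4r/\eta\rceil$. For $1\le i\le r$ put $T_{i,0}=0$, $T_{i,L}=g_i$, and
$$T_{i,j}=\lfloor jg_i/L\rfloor+\xi_{i,j}\qquad(0<j<L),$$
where the $\xi_{i,j}$ are independent uniform integers in $[0,\eta k/4]$. Put $T_{0,j}=T_{r,j}$ in $H$ and $T_{0,j}=-T_{r,j}$ in $H^\circ$. The $i$th *chain* is the following sequence of points on the side of $p_i$:
$$p_i+\epsilon_i(T_{i,j}-T_{i-1,j'}),\qquad(j,j')=(0,0),(1,0),(1,1),(2,1),\dots,(L,L).$$
It runs from $p_i$ to $q_i$ in steps of size at most $\eta k$. It stays within $2\eta k$ of the segment between these two deep points, so it stays in $[k]$.

Each inner point of a chain is a nonconstant affine function of the $\xi_{i,j}$, and different inner points involve different sets of these variables. So the probability that two inner points coincide, or that one is forbidden, is $O_s(\gamma_s+1/k)$. For small $\gamma_s$ we can fix an outcome in which neither happens.

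*Pairing the steps.* Each increment $T_{i,j}-T_{i,j-1}$ with $1\le i\le r$ produces one step in chain $i$ and one in the cyclically next chain. In $H$ these two steps are equal if the chains are on opposite sides, and opposite if they are on the same side. In $H^\circ$ they are equal or opposite.

In every case Lemma 4.2 gives a switch that can be matched either with the two starting points of these steps or with their two end points. Choose these switches disjointly, and let $K_0$ be their union together with the inner points of the chains. Using all starting points matches $K_0\cup P$. Using all end points matches $K_0\cup Q$. ∎

**Corollary 4.4 (Selectors).** *There is $\gamma'>0$ with the following property. Let $S_1,\dots,S_4$ be sets of at most 20 vertices with a common charge, not necessarily distinct or disjoint, and let $|U|\le\gamma'k$. Then there is a set $K$ of bounded size, disjoint from $U$ and all $S_i$, such that every $K\cup S_i$ is matchable.*

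*Proof.* Cover each vertex of $S_1$ by an edge of its own, and let $T$ be the set of new vertices, chosen outside $U$ and all $S_i$. Every $S_i\cup T$ is balanced. Let $K$ be the union of $T$ and disjoint absorbers for the four sets $S_i\cup T$, again avoiding $U$ and all $S_i$. ∎

### 4.3. Absorbing every balanced subset

**Proposition 4.5.** *Let $|R|=o(k/\log^3k)$ and $|U|\le\gamma''k$, where $\gamma''>0$ is a sufficiently small constant. There is a set $K$ of size $O(|R|\log^3k)$, disjoint from $R\cup U$, such that $K\cup L$ is matchable for every balanced $L\subseteq R$.*

*Proof.* All new vertices avoid $U$, $R$ and earlier choices. Only $o(k)$ vertices are chosen in total, so this is always possible.

*Removing the colors.* Give each color of $R$ an edge with two new points. Let $Q$ be the set of new points, and let $R'$ be the set of points of $R\cup Q$. For a balanced $L\subseteq R$, use these edges to cover the colors of $L$. What remains of $L\cup Q$ is a set $L'\subseteq R'$ of charge $\operatorname{ch}(Q)$. So it suffices to find $K'$ such that $K'\cup L'$ is matchable for all $L'\subseteq R'$ of this fixed charge, and to take $K=K'\cup Q$.

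*Wires and gates.* A *wire of charge $g$* is a pair $(w^0,w^1)$ of disjoint sets of points with $\operatorname{ch}(w^1)-\operatorname{ch}(w^0)=g$. Each wire will carry a bit that depends on $L'$. For $p\in R'$ the *input wire* is $(\emptyset,\{p\})$, and its bit is 1 exactly when $p\in L'$.

Put $\kappa=(0,0,1)$ in $H$ and $\kappa=(0,1)$ in $H^\circ$. For $|z|<k$, a wire of charge $z\kappa$ can be made from at most two new pairs of points, each at distance at most $k/2$. Adding one more point gives a wire with the charge of any prescribed point. So all wires below have at most five points.

We use three kinds of gates.

- A *splitter* has one input of charge $g+g'$ and copies its bit to two outputs of charges $g$ and $g'$.
- A *half-adder* has two inputs of charge $g$. It outputs their sum bit with charge $g$ and their carry bit with charge $2g$.
- A *comparator* has two inputs of charge $g$ and outputs their maximum and minimum, each with charge $g$.

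Each gate preserves the sum of bit times charge.

*The circuit.* The charge of a point $p$ is $g+z(p)\kappa$, where $0\le z(p)<k$ and $g$ is the charge of row $k-1$, column $0$ or point $0$, according to the side of $p$. Choose $J$ with $k/8<2^J\le k/4$. Use splitters to divide the input wire of $p$ into a wire of charge $g$ and wires of charges $2^j\kappa$ whose weights $2^j$ add up to $z(p)$. Each $j<J$ is used at most once, and $j=J$ at most seven times.

For $j=0,\dots,J-1$ in turn, apply half-adders to the wires of weight $2^j$ until at most one remains. At stage $j$ there are at most $(j+1)|R'|$ such wires. Then sort the wires of weight $2^J$ by a network of comparators. For each side, sort its wires of charge $g$ in the same way. Batcher's network [B] sorts $M$ inputs with $O(M\log^2M)$ comparators, so the circuit has $O(|R|\log^3k)$ gates.

For every terminal wire, bit times charge is independent of $L'$. In $H$, the charge of $L'$ determines its number of points on each side and the integer $\sum_{p\in L'}z(p)$, and these determine all terminal bits. In $H^\circ$ it determines the number of points and the bit of weight $1$. The wires of higher weight have charge zero there, because $2\kappa=0$.

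*Realizing the circuit.* If a wire carries the bit $b$, the gate it enters will cover $w^b$ and the gate it leaves will cover $w^{1-b}$. So a gate must cover the set
$$\bigcup_{w\text{ input}}w^{b(w)}\ \cup\bigcup_{w\text{ output}}w^{1-b(w)}.$$
There are at most four such sets for each gate. They have the same charge, because the gate preserves the sum of bit times charge. Attach to the gate a selector for them (Corollary 4.4). To each terminal wire attach a selector for the sets $w^b$ with the bits $b$ that occur. These sets also have a common charge.

Let $K'$ consist of all selectors and the points of all wires other than the input wires of $R'$. Both halves of each such wire are covered exactly once. A point of $R'$ is covered exactly when it lies in $L'$. Hence $K'\cup L'$ is matchable. ∎

### 4.4. Proof of the matching theorem

We use the following special case of [EGJ, Theorem 1.2]. There is an absolute $\theta\in(0,1/3]$ such that the following holds for large $D$. If a 3-uniform hypergraph has degrees at most $D$, codegrees at most $D^{1/2}$, and $M$ edges with $D^{3/2}\le M\le D^3$, then it has a matching of size at least $(1-D^{-\theta})M/D$.

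*Proof of Theorem 2.2.* Take $\delta$ small compared with $\varepsilon^2$, $\beta$, $\gamma$ and $\gamma''$. Let $V'$ be the given balanced set.

*Reserve.* By (H1), each vertex $z\in V'$ lies in $\Omega(k)$ edges inside $V'$ that are disjoint apart from $z$. Put each vertex of $V'$ into $R_0$ independently with probability $k^{-\theta/4}$. By Chernoff's inequality we may assume that $|R_0|=O(k^{1-\theta/4})$, and that for each $z$, $\Omega(k^{1-\theta/2})$ of these edges have both other vertices in $R_0$.

By (H2), extend $R_0$ to a matchable set $R\subseteq V'$ of size $3|R_0|$. Apply Proposition 4.5 with $U=V\setminus V'$ to get $K$. The set $K$ is matchable, by the case $L=\emptyset$.

*Almost perfect matching.* The set $V''=V'\setminus(R\cup K)$ is balanced and omits at most $\delta k+o(k)$ vertices. Corollary 3.2 gives it a perfect fractional matching $\omega\le C/k$. Keep each edge of $V''$ independently with probability $k\omega(e)/C$. With positive probability all degrees are within $k^{2/3}$ of $k/C$. The quoted theorem, with $D=k/C+k^{2/3}$, gives a matching that misses $O(k^{1-\theta})$ vertices of $V''$.

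*Completion.* Cover the missed vertices one at a time by disjoint edges with two vertices in $R_0$. This is possible because $k^{1-\theta}=o(k^{1-\theta/2})$. Let $L$ be the unused part of $R$. Since $V'$, $K$ and all chosen edges are balanced, so is $L$. Thus $K\cup L$ is matchable, which completes a perfect matching of $V'$. ∎

## 5. Lattice points away from the facets

We return to anti-diagonals. Call $x$ *$\varepsilon$-interior* if $s_x(u)\ge\varepsilon\|u\|$ for every potential $u$. Affine potentials then give $\sum_tx(t)=k$ and $\sum_tt\,x(t)=k(k-1)$. Zero entries are allowed.

**Theorem 5.1.** *For every $\varepsilon$ and all large $k$, an $\varepsilon$-bounded, $\varepsilon$-interior vector $x$ with $\sum_{t\text{ odd}}x(t)\ge\varepsilon k$ is the X-ray of a permutation matrix.*

Let $G(x)$ join row $i$ to column $j$ when $x(i+j)>0$. The theorem follows from Corollary 2.3 and the next two lemmas, in which $x$ satisfies its hypotheses.

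**Lemma 5.2.** *Some doubly stochastic matrix with X-ray $x$ has entries at least $\varepsilon^2/(2k)$ on all edges of $G(x)$.*

*Proof.* Put $\rho=\varepsilon^2/2$. On each anti-diagonal spread the mass $\rho x(t)$ uniformly and the mass $(1-\rho)x(t)$ arbitrarily. The resulting vectors of row and column sums form a compact convex set.

Suppose this set misses the all-ones vector. Separate them by a linear functional, and average its row and column parts. This gives a potential $u$ with
$$\sum_tx(t)\bigl(\rho\bar v(t)+(1-\rho)v(t)\bigr)>2\sum_iu(i),$$
where $\bar v(t)$ is the mean of $u(i)+u(j)$ over $i+j=t$. After subtracting an affine function, $u\ge0$ and $\sum u=\|u\|$. Then $v\ge0$, and $\bar v(t)\le2\|u\|/(\varepsilon k)$ whenever $x(t)>0$. So the left side is at most $2\rho\|u\|/\varepsilon+2\sum u-\varepsilon\|u\|=2\sum u$, a contradiction. ∎

We use Green's removal lemma [G] in the following form. If three subsets of $\mathbb Z_{2k}$ contain $o(k^2)$ solutions of $i+j=t$, then deleting $o(k)$ elements from each destroys all solutions.

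**Lemma 5.3.** *For large $k$, the graph $G(x)$ is $\varepsilon'$-connected, where $\varepsilon'>0$ depends only on $\varepsilon$.*

*Proof.* Let $u$ be $-1$ at one index $p$ and $0$ elsewhere. Then $\|u\|\ge k/2-1$ and $s_x(u)=\sum_jx(p+j)+x(2p)-2$. So all degrees are at least $\varepsilon^2k/3$. This handles the cuts with a side of size at most $\varepsilon^2k/6$.

If the lemma fails, there is therefore a sequence of examples with $k\to\infty$, each with a cut that has $o(k^2)$ edges and both sides larger than $\varepsilon^2k/6$. Below, "almost all" means all but $o(k)$.

*Claim.* If $f,g:[k]\to\{-1,0,1\}$ satisfy $f(i)+g(j)=0$ on all but $o(k^2)$ edges of $G(x)$, then $f(i)+g(i)=0$ for almost all $i$.

Changing both signs if necessary, assume $\sum(f+g)\le0$. Apply the removal lemma to each pair of values of $f$ and $g$ with nonzero sum. After we exclude $o(k)$ indices and $o(k)$ anti-diagonals, the equation holds on every edge. Put $u=2$ on excluded indices and $u=f+g$ elsewhere.

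If $i$, $j$ and $t=i+j$ are not excluded and $x(t)>0$, the equations at $(i,j)$ and $(j,i)$ give $u(i)+u(j)=0$. Since $u\ge-2$, we get $v(t)\ge0$ on every such anti-diagonal, and $v\ge-4$ everywhere. Hence
$$0\le\varepsilon\|u\|\le s_x(u)\le2\sum u+o(k)\le o(k).$$
A bounded integer-valued function that is within $o(k)$ of an affine function in $\ell^1$ takes one value at almost all indices. Since $\sum u=o(k)$, that value is zero. This proves the claim.

Let $\chi_1,\chi_2$ be the indicators of one side of the cut on rows and on columns. The claim for $(\chi_1,-\chi_2)$ shows that they agree at almost all indices. Replace both by $\chi=\chi_1$. The number $M$ of crossing edges is still $o(k^2)$.

Choose $h\to\infty$ with $h=o(k)$ and $M=o(kh)$. For $s\le h$, apply the claim to $f(i)=\chi(i+s)$ and $g(j)=-\chi(j-s)$, with value zero out of range. Taking the worst $s$ for each $k$, we find that, uniformly over even $s$ with $|s|\le2h$,
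$$\chi(i+s)=\chi(i)\quad\text{for almost all }i.\tag{5.1}$$

Put $\psi(i)=\chi(i)+\chi(i+1)$ and $u(i)=\sum_{i'<i}\psi(i')$. Moving from the cell $(i,j)$ to $(i+1,j-1)$ changes $u(i)+u(j)$ by
$$\bigl(\chi(i)-\chi(j)\bigr)+\bigl(\chi(i+1)-\chi(j-1)\bigr).$$
So on an anti-diagonal with $x(t)>0$, this sum varies by at most twice the number of crossing edges there. With $Z$ from Lemma 5.2,
$$\varepsilon\|u\|\le s_x(u)=\sum_{i,j}Z_{ij}\bigl(u(i)+u(j)-v(i+j)\bigr)\le2M/\varepsilon=o(kh).$$
Thus $(u(i+h)-u(i))/h$ is within $o(k)$ of a constant in $\ell^1$. By (5.1) it is also within $o(k)$ of $\psi$. So $\psi$ takes one value at almost all indices.

If that value is $0$ or $2$, one side of the cut has size $o(k)$, which is false. So $\chi(i)\ne\chi(i+1)$ for almost all $i$. At least $\varepsilon^2k$ indices $i$ have $x(2i+1)>0$. For each even $s$ with $0\le s\le h$, (5.1) shows that $(i-s,i+1+s)$ is a crossing edge for almost all of them. Hence $M=\Omega(kh)$, a contradiction. ∎

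**Remark 5.4.** Conversely, an X-ray as in Corollary 2.3 is $\varepsilon'$-interior for some $\varepsilon'(\varepsilon)>0$. Apply Proposition 3.1 to the function equal to $u$ on rows and columns and to $-v$ on colors, for which $N(f)=0$. After subtracting an affine function from $u$, it gives $\sum|u|+\sum_tx(t)|v(t)|=O(s_x(u))$. If $u$ is minimal at $p$, averaging $-u(p)\le u(j)-v(p+j)$ over the neighbors $j$ of $p$ gives $-u(p)\le O(s_x(u)/k)$. Hence $\|u\|=O(s_x(u))$.

## 6. Skolem sets

**Theorem 6.1.** *For every $\varepsilon$ there are $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $A=\{a_1<\dots<a_n\}$ be a set of positive integers with*
$$a_{n-r+1}+\dots+a_n\le(1-\varepsilon)\,r(2n-r)\qquad(1\le r\le n).$$
*Then $A$ is a Skolem set if and only if it has an even number of even elements.*

*More generally, let $A'\subseteq A$ and $P\subseteq[2n]$ satisfy $|P|=2|A'|\ge(2-\delta)n$. Then $P$ can be split into pairs with differences $A'$ if and only if $\sum P\equiv\sum A'\pmod2$.*

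The second statement includes hooked, extended and near-Skolem problems with these differences.

Put $k=2n$, $\bar p=k-1-p$ and $B=\{k-1-a:a\in A\}\subseteq[0,k-2]$. By hypothesis,
$$\text{the }r\text{ smallest elements of }B\text{ have sum at least }r(r-1)+\varepsilon nr.\tag{6.1}$$

### 6.1. The slack of symmetric potentials

**Lemma 6.2.** *Let $n$ be large. Let $u$ be a potential with $u(p)=u(\bar p)$ and $\min u=0$, and put $S=\sum u$. Then $\Gamma:=S-\sum_{b\in B}v(b)\ge\varepsilon^3S/264$.*

*Proof. Step 1: the convex minorant.* Let $\varphi$ be the largest convex function on the real interval $[0,k-1]$ that lies below $u$. Put $w=u-\varphi$ and $\Phi=\sum_{i\in[k]}\varphi(i)$. The convex minorant lemma of [CK, Section 5] states that
$$\sum_{t=0}^{2k-2}\bigl(v(t)-2\varphi(t/2)\bigr)^+\le2\sum_iw(i).$$
(Between consecutive zeros $p<q$ of $w$, use the pairs $(p,t-p)$ for $2p\le t\le p+q$ and $(t-q,q)$ for $p+q\le t\le2q$.) By symmetry, the terms with $t\le k-2$ add up to at most $\sum w=S-\Phi$. Hence $\Gamma\ge\Phi-\sum_B2\varphi(b/2)$.

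On $[0,n-1]$, the function $\varphi$ is a nonnegative combination of the hinges $(c-i)^+$ with $1\le c\le n-1$. Together with its mirror image, such a hinge contributes $c(c+1)$ to $\Phi$. Let $r$ be the number of $b\in B$ below $2c$. By (6.1),
$$c(c+1)-\sum_{b\in B}(2c-b)^+\ge(c-r)(c-r+1)+\varepsilon nr\ge\frac\varepsilon2\,c(c+1).$$
For the last inequality use the first term if $r<c/2$, and the second otherwise. Thus $\Gamma\ge\varepsilon\Phi/2$.

*Step 2: a low point near the end.* Let $q$ be the last zero of $w$ with $q\le\varepsilon n/8$, and let $q'$ be the next zero. The function $\varphi$ is nonnegative, nonincreasing on $[0,q]$ and affine on $[q,q']$. So $\varphi(i)\ge u(q)(1-i/q')$ for $0\le i\le q'$, and $\Phi\ge u(q)\varepsilon n/16$. Therefore
$$\Gamma':=\Gamma+nu(q)\le33\,\Gamma/\varepsilon^2.\tag{6.2}$$

Put $B'=B-q$. Since $v(b)\le u(q)+u(b-q)$, we have $\sum_{p\notin B'}u(p)\le\Gamma'$. Let $X$ be the set of $p$ with $p,\bar p\in B'$, and let $Y=[k]\setminus X$. Then $\sum_Yu\le2\Gamma'$.

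By (6.1), $\sum_{p\in B'}(p-n+\frac12)\ge7\varepsilon n^2/8-n/2$. The symmetric set $X$ contributes zero to this sum, and each term is less than $n$. So
$$|Y|=n+|B'\setminus X|\ge n+3\varepsilon n/4.$$

*Step 3: a gain on half of $X$.* Let $I=\{q,\dots,k-2-q\}$, and fix $p\in X$. Since $\min B\ge\varepsilon n$, we have $q<p<k-1-q$. For $z\in I$, let $z'\in I$ be determined by $z+z'\equiv p+q\pmod{|I|}$. The number of $z$ with $z,z'\in Y$ is at least
$$2|Y\cap I|-|I|\ge3\varepsilon n/2-2q-1\ge\varepsilon n.$$
So one of them has $u(z)+u(z')\le4\Gamma'/(\varepsilon n)$.

Either $z+z'=p+q$, or $z+z'=p+q+|I|$. In the second case $\bar z+\bar z'=\bar p+q$. Thus one of $v(p+q)$ and $v(\bar p+q)$ is at most $4\Gamma'/(\varepsilon n)$.

Use this bound for one member of each pair $\{p,\bar p\}\subseteq X$. For all other $p\in B'$ use $v(p+q)\le u(q)+u(p)$. We get
$$S-\Gamma\le nu(q)+2\Gamma'+\frac S2+\frac{2\Gamma'}\varepsilon.$$
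So $S\le8\Gamma'/\varepsilon$, and (6.2) finishes the proof. ∎

### 6.2. Connectivity

**Lemma 6.3.** *For large $n$, the bipartite graph that joins row $i$ to column $j$ when $|i-j|\in A$ is $\varepsilon'$-connected, where $\varepsilon'>0$ depends only on $\varepsilon$.*

*Proof.* Call $a\in A$ *short* if $a<n$. The elements of $A$ are distinct and have sum at most $n^2$, so at least $n/5$ are short. A short difference can be used at every point, so all degrees are at least $n/5$. It therefore suffices to show that a cut with $o(k^2)$ edges has a side of size $o(k)$.

Let the cut have at most $\zeta^2k^2$ edges, where $\zeta\to0$. Call a vertex *good* if it lies on at most $\zeta k$ of them. All but $2\zeta k$ vertices are good. Two good rows with more than $2\zeta k$ common neighbors lie on the same side of the cut.

If $p,p'\le\varepsilon n$, the sets $p+A$ and $p'+A$ lie in $[1,(2-\varepsilon)n]$, so they share at least $\varepsilon n$ elements. Thus all good rows $p\le\varepsilon n$ lie on one side.

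By the pigeonhole principle, there are $\Omega(n^2)$ pairs of short differences with $0<a'-a\le\varepsilon n$. For a row $p>\varepsilon n$, each pair gives a walk of length two to the smaller row $p+a-a'$. The walk passes through column $p+a$ if $p\le n$, and through column $p-a'$ otherwise. So $\Omega(n)$ smaller rows each share $\Omega(n)$ neighbors with $p$, and one of these rows is good.

By induction on $p$, all good rows lie on one side. The same holds for columns. A good row has a good neighbor on its own side, so all good vertices lie on one side. ∎

*Proof of Theorem 6.1.* Put $\rho=\varepsilon^4/528$. For each $a\in A$, spread weight $\rho$ uniformly and weight $1-\rho$ arbitrarily over the pairs $\{p,p+a\}\subseteq[k]$. We claim that this can be done so that every point receives weight $1$.

Otherwise, separation gives a potential $u$ for which every such weighting has cost greater than $\sum u$, where a pair costs $u(p)+u(p+a)$. We may average $u$ with its mirror image and subtract a constant, so that Lemma 6.2 applies. For $b=k-1-a$, the pair $\{p,p+a\}$ then costs $u(p)+u(b-p)$. The minimum of this cost is $v(b)$, and its mean is at most $2S/(\varepsilon n)$. So some weighting costs at most $S-\Gamma+2\rho S/\varepsilon\le S$, a contradiction.

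The weights form a symmetric doubly stochastic matrix. Its entries are at least $\rho/k$ wherever $|i-j|\in A$. Its diagonal sums are $m(\pm a)=1$ for $a\in A$, and zero otherwise. By Lemma 6.3 this is a symmetric $(\varepsilon'',0)$-instance for some $\varepsilon''(\varepsilon)>0$.

The set $P\cup A'$ is balanced in $H^\circ$ exactly when $\sum P\equiv\sum A'\pmod2$. So Theorem 2.2 gives the second statement. For $P=[2n]$ and $A'=A$ the congruence reads $n\equiv\sum A\pmod 2$. This says that $A$ has an even number of even elements. ∎

## 7. The number of X-rays

**Theorem 7.1.** *The number $X_k$ of distinct X-rays of $k\times k$ permutation matrices satisfies $X_k^{1/k}\to27/4$.*

*Proof.* An X-ray is a multiset of $k$ elements from $2k-1$ values, so $X_k\le\binom{3k-2}k\le(27/4)^k$. Adding a fixed point shows that $X_k$ is nondecreasing.

For the lower bound, fix an odd $q\ge13$ and an even $L\ge16$. Let $k=qw$, where $w\to\infty$ through multiples of $L$.

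*A reference matrix.* Let $W$ be the $q\times q$ tridiagonal matrix with $1/2$ on the diagonal and $1/4$ beside it, modified as follows. Replace its top left $3\times3$ corner by
$$\begin{pmatrix}0&1/2&1/2\\1/2&3/8&1/8\\1/2&1/8&1/8\end{pmatrix},$$
and its bottom right corner by the half-turn of this block. Then $W$ is doubly stochastic, and so is $Z^0_{ij}=W_{\lfloor i/w\rfloor,\lfloor j/w\rfloor}/w$.

The X-ray $y$ of $Z^0$ is symmetric about $t=k-1$. It interpolates linearly the X-ray $0,1,\frac{11}8,\frac14,\frac18,\frac12,\frac12,\dots$ of $W$ at $t=w-1,2w-1,\dots$. So $y=0$ for $t<w$, $y\ge1/8$ for $2w\le t<k$, and $y=1/2$ for $6w\le t<k$.

*A family of integer vectors.* Put $Y(t)=\sum_{t'<t}y(t')$. A *half-vector* $x'$ on $[k]$ distributes $\lfloor Y((r+1)L)\rfloor-\lfloor Y(rL)\rfloor$ units over each period $rL\le t<(r+1)L$. We require $x'(rL),x'(rL+1)\ge1$ when $rL\ge2w$.

Every half-vector has total $k/2$, and each period with $rL\ge6w$ holds $L/2$ units. So there are at least
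$$M=\binom{3L/2-3}{L-1}^{(k-6w)/L}$$
half-vectors, and at least $M/k^2$ of them share the value of $\sum_tt\,x'(t)$. For any two of these put $x(t)=x'(t)+x''(2k-2-t)$. This gives at least $M^2/k^4$ distinct vectors. Each has $\sum x=k$ and $\sum t\,x(t)=k(k-1)$. Its entries are $O(L)$, it vanishes on anti-diagonals with at most $w$ cells, and the partial sums of $x-y$ are $O(L)$.

*Each of them gives an instance.* For a small fixed $\zeta>0$ put
$$Z_{ij}=\frac{Z^0_{ij}}{\max(y(i+j),\zeta)}\;x(i+j).$$
The anti-diagonal sums of $Z$ are at most $x$. Along a row or column, the fraction has maximum and total variation $O_\zeta(1/w)$. By summation by parts, replacing $x$ by $y$ changes each line sum by $o(1)$, uniformly. So the line sums of $Z$ are at most $1+o(1)$, and its total is at least $(1-2\zeta-o(1))k$. After scaling by $1-o(1)$, conditions 2 and 3 of Definition 2.1 hold with $\delta=3\zeta$.

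We have $Z_{ij}\ge1/(17k)$ whenever $Z^0_{ij}>0$ and $x(i+j)\ge1$. Divide the rows and columns into $2qL$ equal classes, by side, block of length $w$, and residue modulo $L$. Suppose $W_{ab}>0$ and $a+b\notin\{1,q-1,2q-3\}$. Then a class in row block $a$ is completely joined to a class in column block $b$ whenever their residues add up to one of two consecutive values. These values are $0,1$ if $a+b<q-1$, and $-3,-2$ otherwise. This connects all classes of the two blocks.

These pairs $(a,b)$ form a connected graph on $[q]$ with a loop, so the graph of all classes is connected. A blow-up of a fixed connected graph with equal classes is $\varepsilon$-connected for some fixed $\varepsilon>0$. To see this, join each pair of vertices by a walk of bounded length with random inner vertices in prescribed classes. Each edge is then used a bounded number of times in expectation.

So $x$ is $\varepsilon$-bounded and $Z$ is $\varepsilon$-connected, with $\varepsilon=\varepsilon(q,L)$ independent of $\zeta$. For small $\zeta$, Theorem 2.2 shows that every such $x$ is the X-ray of a permutation. Hence
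$$\liminf_kX_k^{1/k}\ge\binom{3L/2-3}{L-1}^{2(1-6/q)/L}.$$
The right side tends to $27/4$ as $q,L\to\infty$. ∎

## 8. Open problems

1. *Nearly tight inequalities.* Prove Nordh's conjecture without the factor $1-\varepsilon$. This would include the binary X-ray conjecture of [BMPS].
2. *The other hypotheses.* Does Theorem 5.1 hold without the condition on odd anti-diagonals, or without a bound on the entries? The first is used only to make $G(x)$ connected.
3. *The order of $X_k$.* Is a positive proportion of the score sequences of double round-robin tournaments realized by permutations?
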